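# A short proof of the Barczy–Bertoin limit theorems for Lévy processes under Cramér's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Start a Lévy process satisfying Cramér's condition from $x$, and condition it to have a positive maximum. Barczy and Bertoin found the limit in law, as $x\to-\infty$, of the path seen from its first passage above $0$ and of the path seen from its maximum. We derive both theorems, under the original hypotheses, directly from the ordinary renewal theorem. The proof uses no local times, excursion measures, ladder processes or couplings. Cramér's estimate and the convergence of the overshoot are proved along the way.

## 1. Introduction

### Setting

Let $\xi$ be a real Lévy process, with law $P_x$ when started from $x$, and put $P=P_0$. The hypotheses of Barczy and Bertoin [3] are:

* **(H1)** $0$ is regular for both $(0,\infty)$ and $(-\infty,0)$.
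* **(H2)** For some $\theta>0$, $E[e^{\theta\xi_1}]=1$ and $E[|\xi_1|e^{\theta\xi_1}]<\infty$.

Under $P$ the process drifts to $-\infty$. Define the tilted law by $d\tilde P=e^{\theta\xi_t}dP$ on $\mathcal F_t$. Under $\tilde P$, $\xi$ is a Lévy process with mean $m=\tilde E\xi_1\in(0,\infty)$. It still satisfies (H1), because $P$ and $\tilde P$ are equivalent on each $\mathcal F_t$.

For $u>0$ put
$$\tilde P^\uparrow_u=\tilde P_u(\,\cdot\mid\inf\xi>0),\qquad P^\downarrow_{-u}=P_{-u}(\,\cdot\mid\sup\xi<0).$$
As in [3], $\tilde P^\uparrow_0$ and $P^\downarrow_0$ are defined as the weak limits of these laws as $u\downarrow0$. The limits exist under (H1) by [8, Theorem 2]. They are needed to state the theorem, and we use nothing about them beyond this definition.

Let $D$ and $D(\mathbb R)$ be the Skorokhod spaces of càdlàg paths indexed by $[0,\infty)$ and by $\mathbb R$. Paths may take the isolated values $\pm\infty$. A one-sided path is also regarded as a two-sided path equal to $-\infty$ at negative times. The *past* and *future* of $\omega$ at time $t$ are the following elements of $D$:
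$$\mathrm{past}_t\,\omega=(-\omega_{(t-s)-})_{s\ge0},\qquad \mathrm{fut}_t\,\omega=(\omega_{t+s})_{s\ge0}.$$
A two-sided path is recovered by gluing its past and future at $0$. Finally, put
$$\tau=\inf\{t:\omega_t>0\},\qquad S=\sup_t\omega_t,\qquad \sigma=\inf\{t:\omega_t=S\}.$$

**Theorem.** *Assume (H1) and (H2), and let $x\to-\infty$.*

**(0)** *The law of $(-\xi_{\tau-},\xi_\tau)$ under $\tilde P_x$ converges weakly to a probability measure $\tilde\rho$ on $[0,\infty)^2$, and*
$$e^{-\theta x}P_x(S>0)\to C:=\int e^{-\theta v}\,\tilde\rho(du,dv)>0 .$$

**(1)** *The law of $\xi_{\tau+\cdot}$ under $P_x(\,\cdot\mid S>0)$ converges weakly on $D(\mathbb R)$ to the law $\mathcal P$ under which $(\mathrm{past}_0,\mathrm{fut}_0)$ has distribution*
$$\int C^{-1}e^{-\theta v}\,\tilde\rho(du,dv)\;\tilde P^\uparrow_u\otimes P_v .$$

**(2)** *The law of $\xi_{\sigma+\cdot}$ under $P_x(\,\cdot\mid S>0)$ converges weakly on $D(\mathbb R)$ to the law $\mathcal Q$ of $\mathbf e+\eta$. Here $\mathbf e$, $\mathrm{past}_0\,\eta$ and $\mathrm{fut}_0\,\eta$ are independent, with laws $\mathrm{Exp}(\theta)$, $\tilde P_0^\uparrow$ and $P_0^\downarrow$.*

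Parts (1) and (2) are Theorems 1 and 2 of [3]. Part (0) is quoted there from Bertoin and Savov [7] and Bertoin and Doney [6].

### Previous proofs

In [3], part (1) is obtained by exponential tilting from Cramér's estimate [6] and Theorem 3 of [7]. Most of the work lies in the latter theorem. Its proof uses:

* Silverstein's formula for the killed potential;
* results of Kesten, Neveu and Vigon on ladder heights and creeping;
* the Doney–Kyprianou quintuple law;
* Nagasawa's time-reversal theorem;
* two couplings, one for the creeping case and one for the non-creeping case.

Part (2) has a separate proof in [3]. It uses the splitting theorem at the maximum, Itô's excursion measure, the absolute continuity relation between that measure and $\tilde P_0^\uparrow$, and a further application of the renewal theorem.

Later related work also relies on fluctuation theory. Griffin [11] finds the limit of the last excursion before first passage. Engelke and Ivanovs [9] use excursion theory to identify $\eta$ as the shape of the trajectories in a stationary particle system. Baguley, Döring and Shi [2] treat time-changed Lévy processes and take the overshoot limit from [7]. I know of no earlier proof of (1) or (2) that avoids this machinery.

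### What is new

The theorem is known, and the proof is new. It rests on three observations.

1. **Convergence.** Averaging over the time that remains until first passage gives a one-sided bound to which the renewal theorem applies. The candidate limit has mass one, so this bound is enough.
2. **Identification.** At a fixed time shortly before first passage, the past is a Lévy process conditioned on an event of positive probability. This identifies the limit without time reversal at random times and without treating creeping separately.
3. **Part (2) follows from part (1).** In the limit, the shape of the path is independent of its maximum. We may therefore condition the maximum to be tiny, and then the times $\tau$ and $\sigma$ merge.

Some ingredients are borrowed. The measure $M$ of Section 3 is the classical two-sided stationary measure (see Mitro [13]), and weighting it by $\varphi(\tau)$ is the usual Palm construction. The tilting in Section 4 is that of [3], following Asmussen [1]. Deducing independence of height and shape from homogeneity is standard in extreme value theory; see for example [4].

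## 2. Standard tools

We use the strong Markov property, time reversal of a Lévy process at a fixed time, the strong law of large numbers, Birkhoff's ergodic theorem, and the facts below.

**Change of measure** [12, Chapter 3]. For bounded $\mathcal F_\tau$-measurable $Z$,
$$E_x[Z;\tau<\infty]=e^{\theta x}\,\tilde E_x[Ze^{-\theta\xi_\tau}].\tag{2.1}$$

**Renewal theorem** [5, Theorem I.21]. By (H1), $\xi$ does not live on a lattice. Hence, for continuous $g$ with compact support,
$$\lim_{x\to-\infty}\tilde E_x\int_0^\infty g(\xi_t)\,dt=\frac1m\int_{\mathbb R}g(z)\,dz.\tag{2.2}$$
As usual, this extends to every Borel function $g$ that is continuous almost everywhere and satisfies $|g(z)|\le\bar g(|z|)$, with $\bar g$ bounded, nonincreasing and integrable. On a compact interval the extension is the portmanteau theorem. The tails are negligible uniformly in $x$, because by the strong Markov property the expected time spent in any unit interval is at most $\tilde E\int_0^\infty \mathbf 1_{\{|\xi_t|\le1\}}dt<\infty$.

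**Skorokhod topology.** The following facts are immediate from the definition by time changes. We use the metric $d$ on $D$ from [10, §3.5].

* **(J1)** If $\alpha=\beta$ on $[0,b)$, then $d(\alpha,\beta)\le e^{-b}$.
* **(J2)** The past and future of $z+\omega$ at time $t$ are continuous in $z$. They are jointly continuous in $(z,t)$ whenever $t$ is a continuity point of $\omega$. Also $\alpha(s+\cdot)\to\alpha$ as $s\downarrow0$, for every $\alpha\in D$.
* **(J3)** Evaluation at $0$ on $D$, addition of a constant, gluing $D\times D\to D(\mathbb R)$, and each fixed time shift of $D(\mathbb R)$ are continuous.

We also need a classical fact about the maximum, and include its proof.

**Lemma 1.** *Under $P$, the variable $S$ has no atoms. Almost surely, there is exactly one $t$ with $\xi_t\vee\xi_{t-}=S$, and $\xi$ is continuous at this time.*

*Proof.* By (H1), $P(S=0)=0$. Let $0<\varepsilon<a$. The strong Markov property at first passage above $a-\varepsilon$ gives $P(S=a)\le P(S\le\varepsilon)$, which tends to $0$ with $\varepsilon$. So $S$ has no atoms.

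A time $t$ as in the statement exists because $\xi$ drifts to $-\infty$. By the Markov property and the absence of atoms, almost surely $\sup_{[0,q]}\xi\ne\sup_{[q,\infty)}\xi$ for all rational $q>0$. So the time is unique.

The jump times are exhausted by countably many stopping times. By (H1), the path therefore exceeds $\xi_t$ just after each jump time $t$. The same argument, applied to the process reversed at each integer time, shows that the path exceeds $\xi_{t-}$ just before $t$. So the maximum does not occur at a jump. ∎

Lemma 1 uses only (H1) and the drift to $-\infty$, so it also applies to $-\xi$ under $\tilde P$. Thus $\inf\xi$ has no atoms under $\tilde P$. Since $\tilde E_u^\uparrow f=\tilde E[f(u+\xi)\mid\inf\xi>-u]$, it follows that
$$u\mapsto\tilde P_u^\uparrow\ \text{ is weakly continuous on }[0,\infty).\tag{2.3}$$
Continuity at $u=0$ is the definition of $\tilde P_0^\uparrow$.

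## 3. The tilted process at first passage

For a path with $\tau$ finite, put
$$\Gamma=(R,V)=(\mathrm{past}_\tau\,\omega,\ \omega_\tau)\in D\times[0,\infty).$$

**Proposition 2.** *As $x\to-\infty$, the law of $\Gamma$ under $\tilde P_x$ converges weakly to a probability measure of the form*
$$\mu=\int\tilde\rho(du,dv)\;\tilde P_u^\uparrow\otimes\delta_v .\tag{3.1}$$
*Under $\mu$, the path $R$ is nonnegative and tends to $+\infty$.*

*Proof.* **Step 1: the candidate limit.** Let $(X_t)_{t\in\mathbb R}$ be the two-sided tilted Lévy process: its past and future at $0$ are independent, each with law $\tilde P$. It has stationary independent increments, so $X_{t+\cdot}-X_t$ has the law of $X$ for every $t$. Define a $\sigma$-finite measure on $D(\mathbb R)$ by
$$M[F]=\int_{\mathbb R}\mathbb E\,F(z+X)\,dz .$$
By translation invariance of Lebesgue measure, $M$ is invariant under time shifts. Almost every path under $M$ runs from $-\infty$ to $+\infty$, so $\tau$ is finite. We claim that
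$$M(\tau\in dt)=m\,dt.\tag{3.2}$$

Put $\bar X_t=\sup_{-\infty<r\le t}X_r$, and fix $s<t$. The values of $z$ for which $s<\tau(z+X)\le t$ form an interval with endpoints $-\bar X_t$ and $-\bar X_s$. Hence
$$M(s<\tau\le t)=\mathbb E[\bar X_t-\bar X_s].$$
The increments of $\bar X$ over successive intervals of length $t-s$ form a nonnegative stationary sequence. By the strong law, $\bar X_r/r\to m$ as $r\to\infty$. Birkhoff's theorem therefore gives $\mathbb E[\bar X_t-\bar X_s]=m(t-s)$, which proves (3.2).

We record that
$$\mathbb E\sup_{[0,t]}X<\infty\qquad(t>0).\tag{3.3}$$
Indeed, $(\sup_{[0,t]}X-\bar X_0)^+=\bar X_t-\bar X_0$ is integrable, and $\bar X_0$ is finite and independent of $\sup_{[0,t]}X$.

Let $\varphi$ be any continuous probability density on $\mathbb R$ that vanishes outside $(0,1)$. By (3.2),
$$M_\varphi:=m^{-1}\varphi(\tau)\,M$$
is a probability measure. Let $\mu$ be the law of $\Gamma$ under $M_\varphi$. The last sentence of the proposition is clear for this $\mu$.

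**Step 2: convergence.** Let $F:D\times[0,\infty)\to[0,1]$ be Lipschitz with constant $L$. It suffices to show that
$$\limsup_{x\to-\infty}\tilde E_xF(\Gamma)\le\mu(F).\tag{3.4}$$
Indeed, $\mu$ has mass one, so (3.4) applied to $1-F$ gives the matching lower bound.

Fix $b>0$. For one-sided paths tending to $+\infty$, define
$$G_b(\omega)=F(\Gamma(\omega))\,\varphi(\tau(\omega)-b),\qquad g_b(z)=\tilde E_z\,G_b(\xi).$$

We first check that (2.2) applies to $g_b$. This function vanishes for $z>0$, and
$$0\le g_b(z)\le\|\varphi\|_\infty\,\tilde P\Big(\sup_{[0,b+1]}\xi>|z|\Big).$$
The bound is integrable by (3.3).

For continuity, fix $\omega$ and consider the monotone function $t(z)=\tau(z+\omega)$. Discard its discontinuity points. Discard also the endpoints of the intervals $\{z:t(z)=s\}$, where $s$ is $0$ or a jump time of $\omega$. Only countably many points have been discarded. At every other $z$, either $t(\cdot)$ is locally constant, or $t(\cdot)$ is continuous and $\omega$ is continuous at $t(z)$. In both cases $z\mapsto G_b(z+\omega)$ is continuous there, by (J2). By Fubini's theorem, almost every $z$ is almost surely not discarded. Dominated convergence shows that $g_b$ is continuous at each such $z$.

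Now let $t\ge0$ and suppose that $\varphi(\tau-t-b)\ne0$. Then $\tau>t+b$. So the path $\mathrm{fut}_t\,\xi$ has first passage time $\tau-t$ and the same overshoot as $\xi$, and the two pasts at first passage agree on $[0,b)$. By (J1),
$$F(\Gamma)\,\varphi(\tau-t-b)\le G_b(\mathrm{fut}_t\,\xi)+Le^{-b}\varphi(\tau-t-b).$$
This inequality is trivial when $\varphi(\tau-t-b)=0$, so it holds for all $t\ge0$.

The integral $\int_0^\infty\varphi(\tau-t-b)\,dt$ is at most $1$, and equals $1$ when $\tau\ge b+1$. Integrating over $t$ and using the Markov property at time $t$, we get
$$\tilde E_xF(\Gamma)\le\tilde P_x(\tau<b+1)+\tilde E_x\int_0^\infty g_b(\xi_t)\,dt+Le^{-b}.$$
The first term on the right tends to $0$ as $x\to-\infty$. By the definition and shift invariance of $M$,
$$\int g_b(z)\,dz=M[G_b(\mathrm{fut}_0\,\omega)]=M[G_b(\mathrm{fut}_{-b}\,\omega)].$$
So (2.2) gives
$$\limsup_{x\to-\infty}\tilde E_xF(\Gamma)\le m^{-1}M[G_b(\mathrm{fut}_{-b}\,\omega)]+Le^{-b}.\tag{3.5}$$

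Let $b\to\infty$. Once $b>-\tau(\omega)$, the path $\mathrm{fut}_{-b}\,\omega$ has first passage time $\tau(\omega)+b$. Hence, by (J1),
$$G_b(\mathrm{fut}_{-b}\,\omega)\to F(\Gamma(\omega))\,\varphi(\tau(\omega))\qquad M\text{-a.e.}$$
These functions are bounded by $\|\varphi\|_\infty$. They vanish outside the set $\{\omega_0\le0<\sup_{[0,1]}\omega\}$, whose $M$-measure is $\mathbb E\sup_{[0,1]}X<\infty$. By dominated convergence, the right side of (3.5) tends to $\mu(F)$. This proves (3.4).

In particular, being the limit, $\mu$ does not depend on $\varphi$.

**Step 3: identification.** Let $\tilde\rho$ be the law of $(R(0),V)$ under $\mu$. Choose densities $\varphi_n$ as above that vanish outside $(0,1/n)$. Let $\mu_n$ be the law of $(\mathrm{past}_0\,\omega,V)$ under $M_{\varphi_n}$.

Under $M_{\varphi_n}$, the pair $(R,V)$ has law $\mu$ for every $n$. Moreover $\mathrm{past}_0\,\omega=R(\tau+\cdot)$ with $0<\tau<1/n$. By (J2), $\sup_{s\le1/n}d(R(s+\cdot),R)\to0$ for every $R$. Hence $\mu_n\Rightarrow\mu$.

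The law $\mu_n$ can be written down. We have
$$\varphi_n(\tau(\omega))=\mathbf 1_{\{\inf\mathrm{past}_0\,\omega\,\ge\,0\}}\;\varphi_n(\tau(\mathrm{fut}_0\,\omega)).$$
Under $M$, given $\omega_0=-u$, the past and future at $0$ are independent with laws $\tilde P_u$ and $\tilde P_{-u}$. So for bounded measurable $f$ and $k$,
$$\mu_n(f\otimes k)=\frac1m\int_0^\infty\tilde E_u[f(\xi);\inf\xi\ge0]\;\tilde E_{-u}[\varphi_n(\tau)k(\xi_\tau)]\,du .$$
Since $\inf\xi$ has no atoms, the first factor equals $\tilde P_u(\inf\xi>0)\,\tilde E_u^\uparrow f$. Therefore
$$\mu_n=\int\rho_n(du,dv)\;\tilde P_u^\uparrow\otimes\delta_v,$$
where $\rho_n$ is the image of $\mu_n$ under the continuous map $(\alpha,v)\mapsto(\alpha(0),v)$. Then $\rho_n\Rightarrow\tilde\rho$, and (2.3) lets us pass to the limit to obtain (3.1). ∎

## 4. Proof of parts (0) and (1)

Since $R(0)=-\xi_{\tau-}$, Proposition 2 contains the first assertion of (0).

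The events $\{S>0\}$ and $\{\tau<\infty\}$ coincide. For bounded continuous $F$, formula (2.1) and Proposition 2 give
$$e^{-\theta x}E_x[F(\Gamma);S>0]=\tilde E_x[F(\Gamma)e^{-\theta V}]\longrightarrow\mu(Fe^{-\theta V}),$$
because $e^{-\theta V}$ is bounded and continuous on $V\ge0$. Taking $F=1$ completes the proof of (0). Dividing by the case $F=1$ shows that the law of $(R,V)$ under $P_x(\,\cdot\mid S>0)$ converges to $C^{-1}e^{-\theta V}\mu$.

Put $\xi'=\mathrm{fut}_\tau\,\xi-V$. By the strong Markov property, under $P_x(\,\cdot\mid S>0)$ the process $\xi'$ has law $P$ and is independent of $(R,V)$. So $(R,V+\xi')$ converges in law in $D\times D$, and by (3.1) the limit is the distribution displayed in (1). Gluing $R$ and $V+\xi'$ gives $\xi_{\tau+\cdot}$, so (1) follows from (J3). ∎

## 5. Proof of part (2)

Call $Y=\omega_{\sigma+\cdot}-S$ the *shape* of the path $\omega$. It is unchanged by time shifts and by adding constants to $\omega$. Write $\mathcal E$ for expectation under $\mathcal P$.

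**Step 1: convergence.** Consider $\xi_{\tau+\cdot}$ under $P_x(\,\cdot\mid S>0)$, and the canonical path under $\mathcal P$. Each is glued from a past $R\ge0$ and a future $V+\xi'$. Here $V\ge0$, and $\xi'$ has law $P$ and is independent of $(R,V)$.

The glued path is nonpositive at negative times, so by Lemma 1 it has
$$S=V+S(\xi'),\qquad\sigma=\sigma(\xi').$$
For fixed $\xi'$, the pair $(S,Y)$ is therefore a continuous function of $(R,V)$, by (J3). Integrating over $\xi'$ and using Section 4, we obtain
$$(S,Y)\text{ under }P_x(\,\cdot\mid S>0)\ \Longrightarrow\ (S,Y)\text{ under }\mathcal P.\tag{5.1}$$
Since $\xi_{\sigma+\cdot}=S+Y$, it remains to find the law of $(S,Y)$ under $\mathcal P$.

**Step 2: the height is exponential and independent of the shape.** For $y>0$ and bounded continuous $K$, spatial homogeneity gives
$$E_x[K(Y);S>y]=E_{x-y}[K(Y);S>0].$$
Divide by $P_x(S>0)$ and let $x\to-\infty$. By Lemma 1, $S$ has no atoms under $\mathcal P$. So (5.1) and part (0) yield
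$$\mathcal E[K(Y);S>y]=e^{-\theta y}\,\mathcal E[K(Y)].$$
Thus, under $\mathcal P$, the height $S$ has law $\mathrm{Exp}(\theta)$ and is independent of $Y$.

**Step 3: condition the height to be small.** Let $\nu_\varepsilon$ be the law of $(\mathrm{past}_0\,\omega,\mathrm{fut}_0\,\omega)$ under $\mathcal P(\,\cdot\mid S<\varepsilon)$. We compute its limit as $\varepsilon\downarrow0$ in two ways.

For the first, put $T_s=\tau(s+Y)\le0$ for $s>0$. Under $\mathcal P$ we have $\tau=0$, by (H1). Hence
$$\omega=S+Y_{T_S+\cdot}\,.$$
By Proposition 2, $Y_t\to-\infty$ as $t\to-\infty$. Together with the uniqueness in Lemma 1, this gives $\sup_{t\le-\delta}Y_t<0$ for every $\delta>0$. So $T_s\to0$ as $s\downarrow0$.

By Lemma 1, $Y$ is continuous at $0$. By (J2), the past and future of $s+Y$ at time $T_s$ therefore converge almost surely, as $s\downarrow0$, to those of $Y$ at time $0$. By Step 2, conditioning on $\{S<\varepsilon\}$ leaves $Y$ independent of $S$ and does not change its law. Consequently
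$$\nu_\varepsilon\Longrightarrow\text{the law of }(\mathrm{past}_0\,Y,\mathrm{fut}_0\,Y)\text{ under }\mathcal P.\tag{5.2}$$
In particular, the law $\lambda_\varepsilon$ of $(-\omega_{0-},\omega_0)$ under $\mathcal P(\,\cdot\mid S<\varepsilon)$ tends to $\delta_{(0,0)}$.

For the second computation, note that under $\mathcal P$ the event $\{S<\varepsilon\}$ concerns only the future. The description of $\mathcal P$ in (1) thus gives
$$\nu_\varepsilon=\int_{[0,\infty)\times[0,\varepsilon)}\lambda_\varepsilon(du,dv)\;\tilde P_u^\uparrow\otimes\big(\text{law of }\varepsilon+\xi\text{ under }P^\downarrow_{v-\varepsilon}\big).$$
Since $\lambda_\varepsilon\Rightarrow\delta_{(0,0)}$, the definitions of $\tilde P_0^\uparrow$ and $P_0^\downarrow$ show that $\nu_\varepsilon\Rightarrow\tilde P_0^\uparrow\otimes P_0^\downarrow$.

Comparing this with (5.2), we see that $Y$ has the law of $\eta$. By Step 2, $S+Y$ has law $\mathcal Q$ under $\mathcal P$. With (5.1), this proves (2). ∎

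## 6. Remarks

**An explicit formula for $\tilde\rho$.** The theorem does not need a formula, but $M$ gives one quickly. Let $\tilde\Pi$ be the Lévy measure under $\tilde P$, and put $h(u)=\tilde P_u(\inf\xi>0)$. If $f\ge0$ and $f(u,v)=0$ for $v\le0$, then
$$m\,\tilde\rho(f)=M\Big[\sum_{t:\,\omega_t\ne\omega_{t-}}\varphi(t)\,\mathbf 1_{\{\omega_s\le0\ \forall s<t\}}\,f(-\omega_{t-},\omega_t)\Big].$$
By the compensation formula for the jumps and the shift invariance of $M$, this equals
$$\int_0^\infty h(u)\,du\int\tilde\Pi(dw)\,f(u,w-u).$$
The set $\{v=0<u\}$ is $\tilde\rho$-null, because for each path $X$ only countably many $z$ make $z+X$ jump exactly to $0$. Hence
$$\tilde\rho(du,dv)=m^{-1}h(u)\,du\;\tilde\Pi(u+dv)\,\mathbf 1_{\{v>0\}}+p\,\delta_{(0,0)}(du,dv),$$
where $p$ is the remaining mass. By uniqueness of weak limits, this is the measure written in terms of ladder heights in [7, equation (5)].

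**Scope.** Proposition 2, with the strong Markov property, reproves Theorem 3 of [7] for processes satisfying (H1) with finite positive mean. This is the case needed in [3]. The theorem in [7] also covers some processes of mean zero, which the present argument does not treat.
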